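\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newcommand{\A}{\mathbb{A}}\newcommand{\C}{\mathbb{C}}\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}\newcommand{\Z}{\mathbb{Z}}\newcommand{\bO}{\mathbb{O}}
\newcommand{\cA}{\mathcal{A}}\newcommand{\cE}{\mathcal{E}}\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}\newcommand{\cO}{\mathcal{O}}\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}\newcommand{\bs}{\backslash}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PGSp}{PGSp}\DeclareMathOperator{\Spin}{Spin}\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\pr}{pr}\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Res}{Res}\DeclareMathOperator{\Nm}{N}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
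\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title{The Rallis inner product formula for the Gross--Savin lift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Rallis inner product formula for the exceptional theta lift from the anisotropic group of type $G_2$ over $\Q$ to $\PGSp_6$. For a tempered automorphic representation orthogonal to the kernel of the lift, the Petersson product of two lifts is an explicit constant times the standard $L$-value at $s=1$ times local integrals of matrix coefficients. The main step is to determine the constant in a local analogue of the exceptional Siegel--Weil formula of Gan and Savin. We deduce a closed formula for the Petersson norms of the resulting Siegel cusp forms of degree three and level one.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

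This paper computes the Petersson norm of the theta lift introduced by Gross and Savin \cite{GrS98}. Their lift attaches holomorphic Siegel modular forms of degree three to automorphic forms on the anisotropic group of type $G_2$, with the minimal representation of $E_7$ as its kernel. For classical dual pairs, the norm of a theta lift is given by the Rallis inner product formula (\cite{Ral84}, \cite{Yam14}, \cite{GQT14}). The proof of that formula uses the doubling see-saw: the tensor product of two Weil representations is a Weil representation of a larger group. The minimal representation of $E_7$ has no such property.

Two earlier works are closest to ours. Gan and Savin \cite{GS20} proved a Siegel--Weil formula for a dual pair of type $A_1\times D_6$ in $E_7$, as an equality of spaces of automorphic forms. Combining it with Pollack's integral for the spin $L$-function \cite{Pol17}, they showed that a pole of this $L$-function at $s=1$ forces a cuspidal representation of $\PGSp_6$ to come from a form of $G_2$. More recently, Ge \cite{Ge26} compared the Petersson pairings on the split group $G_2$ and on $\PGSp_6$ for globally generic representations. He pairs the lift with its adjoint, takes the residue of a spin zeta integral, and evaluates both sides on Whittaker models. In the Gross--Savin setting neither side has a Whittaker model. To our knowledge, no inner product formula was known there.

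We also compose the lift with its adjoint, and we evaluate the result by a period over a subgroup $\SL_1(B)$, using the see-saw of \cite{GS20}. Two problems arise. First, we need a local form of the Siegel--Weil formula, with its exact constant. Second, the local spaces of $\SL_1(B)$-invariant functionals are not one-dimensional, and we have no estimate for the global period that would allow us to exchange the local integrals. We settle the second point by an Euler characteristic argument on a tree. Our results are as follows.

\subsection{The inner product formula}

Let $\bO$ be the definite octonion algebra over $\Q$, and put $G=\Aut(\bO)$ and $H=\PGSp_6$. We write $[G]=G(\Q)\bs G(\A)$, and similarly for other groups, and we use Tamagawa measures. Let $\Pi=\otimes_v\Pi_v$ be the minimal representation of the group of type $E_7$ containing $G\times H$. It is realized on functions on the cone $\Omega$ of Hermitian $3\times3$ matrices of rank one over $\bO$. The inner product on $\Pi_v$, the spherical vector $f_p^\circ$ and the automorphic realization $f\mapsto\theta_f$ are normalized in \S\S\ref{groups}--\ref{minimal}. For $\varphi$ in the space $\cA(G)$ of automorphic forms on $G$, put
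\[
\theta(f,\varphi)(h)=\int_{[G]}\theta_f(gh)\varphi(g)\,dg .
\]
Let $\cN\subset\cA(G)$ be the kernel of the lift, that is, the space of $\varphi$ with $\theta(f,\varphi)=0$ for all $f$. For a finite set of places $S\ni\infty$, we regard $\Pi_S=\otimes_{v\in S}\Pi_v$ as a subspace of $\Pi$ by means of the $f_p^\circ$. We denote by $L^S(s,\tau)$ the partial standard $L$-function, of degree seven, of an automorphic representation $\tau$ of $G$.

\begin{thm}\label{main}
Let $\tau\subset\cA(G)$ be irreducible, tempered at every prime, and orthogonal to $\cN$. Let $S\ni\infty$ be a finite set outside which $\tau$ is unramified. Then the lift of $\tau$ is cuspidal, and $L^S(s,\tau)$ is holomorphic and non-zero at $s=1$. For $f,f'\in\Pi_S$ and for $\varphi,\varphi'\in\tau$ fixed by $G(\Z_p)$ for all $p\notin S$, we have
\begin{equation}\label{rallis}
\langle\theta(f,\varphi),\theta(f',\varphi')\rangle
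=\frac{2\,L^S(1,\tau)}{\zeta^S(2)^2\zeta^S(4)\zeta^S(6)^2}
\int_{G(\Q_S)}\langle\Pi_S(g)f,f'\rangle\,\langle\tau(g)\varphi,\varphi'\rangle\,dg ,
\end{equation}
where the integral converges absolutely.
\end{thm}

If $\tau$ has multiplicity one in $\cA(G)$, orthogonality to $\cN$ just means that the lift of $\tau$ is non-zero. For an arbitrary tempered $\tau$, the theorem computes the left-hand side of \eqref{rallis} after $\varphi$ and $\varphi'$ are projected to $\cN^\perp$. We do not determine $\cN$, so the theorem is not a non-vanishing criterion.

\subsection{The constant in the local Siegel--Weil formula}

Let $x_0\in\Omega(\Q)$ have positive definite real part. Its entries generate a quaternion algebra $B\subset\bO$, whose pointwise stabilizer in $G$ is $G_B\cong\SL_1(B)$. The centralizer $L$ of $G_B$ is of type $D_6$ and contains $H$. Let $I(s)$ be the degenerate principal series of $L$, and let $\cE(\Phi)$ be the residue at $s=3$ of the Eisenstein series attached to $\Phi\in I(3)$. By \cite{GS20}, the functions
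\[
\theta_B(f)(l)=\int_{[G_B]}\theta_f(bl)\,db\qquad(l\in L(\A))
\]
form a direct summand $\Theta_B$ of the space of residues. We consider two local integrals,
\begin{align*}
\cI(f,f')&=\int_{G_B(\Q_S)}\langle\Pi_S(b)f,f'\rangle\,db,\\
\cZ(f,\Phi)&=\int_{U_0(\Q_S)\bs H(\Q_S)}(\Pi_S(h)f)(x_0)\,\overline{\Phi(\gamma h)}\,dh .
\end{align*}
Here $\gamma$ represents the open $H$-orbit on the flag variety of $L$, and $U_0$ is the unipotent radical of its stabilizer (\S\ref{zeta}).

\begin{thm}\label{SW}
Let $S$ be sufficiently large in terms of $x_0$, and let $\Phi\in I_S(3)$. Then there is $f'\in\Pi_S$ such that $\theta_B(f')$ is the $\Theta_B$-component of $\cE(\Phi)$. For any such $f'$ and all $f\in\Pi_S$, we have
\[
\cI(f,f')=\alpha_S\cdot\cZ(f,\Phi),\qquad
\alpha_S=\frac{\Res_{s=1}\zeta^S(s)}{2\,\zeta^S(4)\zeta^S(6)} .
\]
\end{thm}

For classical dual pairs, a local Siegel--Weil formula of this kind is due to Gan and Ichino \cite{GI14}. Kakuhama \cite{Kak20} determined its constant for quaternionic dual pairs. The technique of finding such a constant from sections supported on the big cell, together with a scaling limit, appears in his treatment of the anisotropic cases.

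\subsection{Siegel modular forms of level one}\label{intro level one}

Let $\tau$ be as in Theorem \ref{main} and unramified at every prime. Let $k_1\omega_1+k_2\omega_2$ be the highest weight of $\tau_\infty$, where $\omega_1$ belongs to the seven-dimensional representation, and put $d=k_1+2k_2$. The lift of $\tau$ is generated by a Siegel cusp form of weight $\rho=(k_1+2k_2+4,\,k_1+k_2+4,\,k_2+4)$,
\begin{equation}\label{Fbeta}
F(Z)=\sum_{x\in\Omega(\Z),\ x\geq0}\sigma_3(c(x))\,\beta(x)\,e^{2\pi i(x,Z)}
\end{equation}
(see \S\ref{level one}, and \cite{Pol22} for an explicit $\beta$). Here $c(x)$ is the content of $x$, and $\beta$ is homogeneous of degree $d$ with values in the space of $\rho$. Let $\|\beta\|^2$ be the mean value of $|\beta(x)|^2$ on the Cayley plane $\{x\in\Omega(\R):\tr x=1\}$.

\begin{thm}\label{classical}
Writing $Z=X+iY$ for a point of the Siegel upper half space $\mathfrak H_3$, we have
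\[
\int_{\Sp_6(\Z)\bs\mathfrak H_3}|\rho(Y^{1/2})F(Z)|^2\,\frac{dX\,dY}{(\det Y)^4}
=\frac{(2d+11)!}{275\cdot2^{4d+15}\,\pi^{2d+10}}\;L^{\{\infty\}}(1,\tau)\,\|\beta\|^2 .
\]
\end{thm}

\subsection{Structure of this paper}

In \S\ref{groups} we fix the groups and measures. In \S\ref{minimal} we compare two models of the minimal representation. In \S\ref{local} we study the local integrals in \eqref{rallis} and the $G_B$-invariant functionals. In \S\ref{zeta} we recall the theorems of Gan--Savin and Pollack and analyze $\cZ$. Theorem \ref{SW} is proved in \S\ref{proof SW}, and the unramified integrals are computed in \S\ref{unramified}. Theorems \ref{main} and \ref{classical} are proved in \S\ref{proof main} and \S\ref{level one}.

\section{Groups and measures}\label{groups}

\subsection{Groups}

Let $\Nm$ be the norm of $\bO$, and fix a maximal order $\cO\subset\bO$. It is unimodular for the form $\tr(a\bar a')$, and $\cO\otimes\Z_p$ is the split octonion ring for every $p$. All integral structures come from $\cO$.

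For a composition subalgebra $C\subset\bO$, let $J_C$ be the space of Hermitian $3\times3$ matrices over $C$, and put $J=J_{\bO}$. We denote by $(\ ,\ )$ the trace form, by $\pr_C\colon J\to J_C$ the orthogonal projection, and by $e_1,e_2,e_3$ the diagonal idempotents. The elements of the rank one cone $\Omega\subset J$ with $x_{11}\neq0$ are
\begin{equation}\label{chart}
x(\lambda,a,b)=\lambda\begin{pmatrix}1&a&b\\ \bar a&\Nm(a)&\bar ab\\ \bar b&\bar ba&\Nm(b)\end{pmatrix}
\qquad(\lambda\neq0,\ a,b\in\bO).
\end{equation}

Let $E$ be the adjoint group of type $E_7$ attached to $J$ (\cite[\S2]{GS20}). It has a parabolic subgroup $P_E=M_EU_E$, where $U_E=\{n(y):y\in J\}$ and $M_E$ is the similitude group of the determinant of $J$. Thus
\[
m\,n(y)\,m^{-1}=n(my),\qquad\det(my)=\nu(m)\det y .
\]
We write $m^*$ for the transpose of $m$, and $A\subset M_E$ for the group of scalars. Each $e_i$ determines a subgroup $\SL_2$ of $E$ containing the elements $n(te_i)$. These three subgroups commute. We denote their Weyl elements by $w_i$ and put $w=w_1w_2w_3$.

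The group $G$ lies in $M_E$, and its centralizer is $H$. For a quaternion subalgebra $B\subset\bO$, let $G_B$ and $L$ be as in the introduction. Intersecting with $P_E$ gives parabolic subgroups $P_H=M_HU_H$ and $P_L=M_LU_L$. We have $U_H\cong J_\Q$ and $U_L\cong J_B$, and the modulus characters are $|\nu|^2$ and $|\nu|^5$. The action on the imaginary parts of the three off-diagonal entries identifies $M_H$ with $\GL_3$, and $\nu$ with the determinant.

\subsection{Measures}

Let $\psi$ be the character of $\Q\bs\A$ with $\psi_\infty(t)=e^{2\pi it}$. All local measures are attached to rational top-degree forms and to the self-dual measures on $\Q_v$. For $G$ and $H$ we take invariant forms which are generators over $\Z$, so that
\[
\vol G(\Z_p)=\zeta_p(2)^{-1}\zeta_p(6)^{-1},\qquad
\vol H(\Z_p)=\Delta_p^{-1},\qquad\Delta_p=\zeta_p(2)\zeta_p(4)\zeta_p(6).
\]
We put $\Delta^S=\prod_{p\notin S}\Delta_p$. On $A$ we use $dt/|t|$. On $\Omega_v=\Omega(\Q_v)$ we use
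\[
d\mu=|\lambda|^{11}\,d\lambda\,da\,db ,
\]
where $da$ and $db$ come from a $\Z$-basis of $\cO$ and hence are self-dual. This is the relatively invariant measure, $d\mu(m^*x)=|\nu(m)|^4d\mu(x)$. Indeed, that measure is invariant under translation of $(a,b)$ and homogeneous of degree $12$.

\subsection{Two orbits}

Fix $x_0\in\Omega(\Q)$ such that $T=\pr_\Q(x_0)$ is positive definite.

\begin{lem}\label{orbits}
Let $k$ be $\Q$ or $\Q_v$.
\begin{enumerate}
\item The entries of $x_0$ generate a quaternion algebra $B$. The group $G(k)$ acts transitively on $\{x\in\Omega(k):\pr_\Q(x)=T\}$, and the stabilizer of $x_0$ is $G_B(k)$.
\item Put $X=e_1+e_2$. There is $x_1\in\Omega(\Q)$ with $\pr_B(x_1)=X$, and $G_B(k)$ acts simply transitively on $\{x\in\Omega(k):\pr_B(x)=X\}$.
\item Almost every element of $\Omega_v$ is of the form $b\,m^*x_1$ with $b\in G_B(\Q_v)$ and $m\in M_L(\Q_v)$.
\end{enumerate}
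\end{lem}

\begin{proof}
In \eqref{chart}, $\pr_\Q(x)$ is $\lambda$ times the Gram matrix of $1,a,b$. If this matrix is non-degenerate, then $a,b$ generate a quaternion algebra whose multiplication table is determined by it. Isomorphisms between quaternion subalgebras extend to the octonion algebra, and (1) follows.

The fiber in (2) consists of the matrices with diagonal $(1,1,0)$, with $x_{13}=x_{23}=0$, and with $x_{12}\in B^\perp$ of norm one (\cite[\S4.1]{GS20}). A positive definite quaternary form over $\Q$ represents $1$, and $G_B$ acts on $B^\perp\cong B$ by multiplication. This gives (2).

By loc.\ cit., $\pr_B(x)$ has rank at most two, and so it has rank two on a dense Zariski open subset of $\Omega$. It is semidefinite if $v=\infty$. All such matrices are conjugate to $X$ under $\SL_3(B_v)$ and $-1\in A$. Hence (3) follows from (2).
\end{proof}

\section{The minimal representation}\label{minimal}

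\subsection{Known properties}

Let $I_{E,v}(s)$ be the space of smooth functions on $E(\Q_v)$ with $F(mn(y)g)=|\nu(m)|^sF(g)$. The following facts are collected in \cite[\S\S3, 5]{GS20}; see also \cite{KS15}, \cite{SW07}, \cite{GS05} and \cite{Kim93}.

\begin{enumerate}
\item[(M1)] $\Pi_v$ is the space of smooth vectors of an irreducible unitary representation on $L^2(\Omega_v,\mu)$. We have $C_c^\infty(\Omega_v)\subset\Pi_v\subset C^\infty(\Omega_v)$ and
\[
(\Pi(n(y))f)(x)=\psi((x,y))f(x),\qquad(\Pi(m)f)(x)=|\nu(m)|^2f(m^*x).
\]
\item[(M2)] For $x\in\Omega_v$, every continuous functional on $\Pi_v$ which transforms under $U_E$ by $\psi((x,\cdot))$ is a multiple of the evaluation at $x$.
\item[(M3)] $\Pi_v$ embeds in $I_{E,v}(2)$.
\item[(M4)] The spherical vector $f_p^\circ$ is supported on $J(\Z_p)$, and $f_p^\circ(x)=1+p^3+\dots+p^{3n}$ if $x$ has content $p^n$. The Satake parameter of $\Pi_p$ is the subregular one. It corresponds to the dominant weight $\rho_E-\varpi_4$, where $\varpi_4$ is the fundamental weight of the branch node.
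\item[(M5)] There is an embedding $f\mapsto\theta_f$ of $\Pi$ into the automorphic forms on $E$ such that
\[
\theta_f(g)=\theta_{f,0}(g)+\sum_{x\in\Omega(\Q)}(\Pi(g)f)(x),
\]
where $\theta_{f,0}$ is the constant term along $U_E$. This formula normalizes the embedding.
\end{enumerate}

\subsection{Comparison of the two models}

\begin{prop}\label{models}
The embedding $f\mapsto F_f$ of (M3) can be normalized so that, for all $f\in\Pi_v$,
\begin{align}
F_f(w)&=\int_{\Omega_v}f(x)\,d\mu(x),\label{big}\\
F_f(w_1)&=\int_{\Q_v}f(\lambda e_1)\,|\lambda|^3\,d\lambda .\label{small}
\end{align}
Moreover, $|f(x)|\ll_r\|x\|^{-3}(1+\|x\|)^{-r}$ for every $r$, uniformly for $f$ in a compact set.
\end{prop}

The point is that a single normalization gives both \eqref{big} and \eqref{small}.

\begin{proof}
Bounded sets have finite $\mu$-measure, and $(1+\|x\|)^rf\in L^2(\mu)$ for every $r$ by smoothness under $U_E$. Hence $f\in L^1(\mu)$.

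Both sides of \eqref{big} transform under $M_E$ by $|\nu|^{-2}$, and $M_E(\Q_v)$ is transitive on $\Omega_v$. So there is a constant $c$ such that $D(f)=F_f(w)-c\int f\,d\mu$ vanishes on $C_c^\infty(\Omega_v)$. Take $\eta\in C_c^\infty(J(\Q_v))$ equal to $1$ near $0$. Write $\eta(x)=\int\check\eta(y)\psi((x,y))\,dy$ and put $\eta_t(x)=\eta(tx)$. For any $f\in\Pi_v$, we have $\eta_tf\in\Pi_v$ and
\[
D(\eta_tf)=\int\check\eta(y)F_f(wn(ty))\,dy-c\int\eta_tf\,d\mu .
\]
This does not depend on $t\in\Q_v^\times$, since $(\eta_t-\eta_{t'})f\in C_c^\infty(\Omega_v)$. By the Iwasawa decomposition, $F_f(wn(y))$ is bounded and tends to $0$ as $y\to\infty$. Therefore the right-hand side tends to $D(f)$ as $t\to0$, and to $0$ as $t\to\infty$. Thus $D=0$. Since $f\mapsto F_f(w)$ is non-zero, we may normalize the embedding so that $c=1$.

Next, $F_f(w_1n(y))$ depends only on $u=y_{11}$. It is $O((1+|u|)^{-4})$, and so are its derivatives if $v=\infty$. By (M2), its Fourier transform at $\lambda\neq0$ has the form
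\begin{equation}\label{jacquet}
\int_{\Q_v}F_f(w_1n(ue_1))\psi(-\lambda u)\,du=c(\lambda)f(\lambda e_1),
\end{equation}
with $c(\lambda)$ independent of $f$. To find $c(\lambda)$, let $f$ be compactly supported in the chart \eqref{chart}. We apply the identity
\[
\begin{pmatrix}0&-1\\1&t\end{pmatrix}=\begin{pmatrix}t^{-1}&-1\\0&t\end{pmatrix}\begin{pmatrix}1&0\\t^{-1}&1\end{pmatrix}
\]
in the second and third $\SL_2$. Together with \eqref{big}, it gives
\begin{align*}
F_f(w_1)&=\lim_{t\to\infty}|t|^8F_f(wn(te_2+te_3))\\
&=\lim_{t\to\infty}|t|^8\int f(x(\lambda,a,b))\,\psi\bigl(t\lambda(\Nm(a)+\Nm(b))\bigr)\,|\lambda|^{11}\,d\lambda\,da\,db .
\end{align*}
Every non-zero multiple of the form $\Nm\oplus\Nm$ has Weil index $1$, because the form is split at finite places and definite of rank $16$ at infinity. By Parseval's formula, $|t\lambda|^8$ times the integral over $(a,b)$ tends to $f(\lambda e_1)$, uniformly in $\lambda$. This proves \eqref{small} for such $f$. Applying it to $\Pi(n(ue_1))f$, we get $c(\lambda)=|\lambda|^3$.

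For arbitrary $f$, the left-hand side of \eqref{jacquet} is bounded and rapidly decreasing in $\lambda$. Fourier inversion now gives \eqref{small}. The estimate follows too, since a maximal compact subgroup of $M_E(\Q_v)$ is transitive on the lines in $\Omega_v$.
\end{proof}

\section{Local theta correspondence and local integrals}\label{local}

\subsection{Howe duality}

For an irreducible representation $\tau_v$ of $G(\Q_v)$, let $\Theta(\tau_v)$ be the space of $G(\Q_v)$-coinvariants of $\Pi_v\otimes\tau_v$, and let $\theta(\tau_v)$ be its maximal semisimple quotient. (This differs from the usual convention by a contragredient, which does not affect Satake parameters or highest weights for $G_2$.) We use the following results.

\begin{enumerate}
\item[(H1)] $\Theta(\tau_p)$ has finite length, $\theta(\tau_p)$ is zero or irreducible, and a non-zero $\theta(\tau_p)$ determines $\tau_p$ (\cite{GS23}).
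\item[(H2)] $\Theta(\tau_\infty)$ is irreducible. On $\Sp_6(\R)$ it is the sum of the holomorphic discrete series of the weight $\rho$ in \S\ref{intro level one} and its complex conjugate (\cite{GrS98}). In particular, it determines $\tau_\infty$.
\item[(H3)] On the vectors of $\Pi_p$ fixed by $G(\Z_p)\times H(\Z_p)$, the spherical Hecke algebra of $H$ acts through that of $G$, by the homomorphism attached to $G_2(\C)\subset\Spin_7(\C)$ (\cite{SW15}). The spin $L$-factor of the resulting parameter is $\zeta_p(s)L(s,\tau_p)$.
\end{enumerate}

\subsection{Convergence and positivity}

For $f,f'\in\Pi_v$ and $g\in G(\Q_v)$, put $k_{f,f'}(g)=\langle\Pi(g)f,f'\rangle$. Let $k_p^\circ$ be this function for $f=f'=f_p^\circ$, and let $\Xi$ be the Harish-Chandra function of $G(\Q_p)$.

\begin{lem}\label{decay}
For $f,f'\in\Pi_p$ we have
\[
\int_{\Omega_p}|f(g^{-1}x)f'(x)|\,d\mu(x)\ll k_p^\circ(g)\ll\Xi(g).
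\]
Moreover, the integrals $\int_Gk_p^\circ\,\Xi$, $\int_{G_B}\Xi$ and $\int_G\int_{G_B}k_p^\circ(g)\Xi(bg)\,db\,dg$ are finite.
\end{lem}

\begin{proof}
The functions $f,f'$ have bounded support. By Proposition \ref{models} and (M4), they are dominated by a multiple of $\Pi(t)f_p^\circ$ for some $t\in A$. As $t$ commutes with $G$, the first inequality follows.

Let $\lambda_1,\lambda_2$ be the fundamental coweights of $G$ dual to the short and long simple roots. They grade the nilradicals in $\operatorname{Lie}E$ as $30+15+2$ and $32+1$. So they are the fundamental coweights of $E$ at the nodes $3$ and $1$ in Bourbaki's numbering, and $\varpi_4$ takes the values $8$ and $4$ on them. The half sum of the positive roots of $G$ takes the values $5$ and $3$. Let $g$ lie in the double coset of $(n_1\lambda_1+n_2\lambda_2)(p)$, with $n_1,n_2\geq0$. By (M4) and the standard estimates for spherical functions \cite{Mac71}, we have, up to factors polynomial in $n_1,n_2$,
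\[
k_p^\circ(g)\ll p^{-8n_1-4n_2},\qquad\Xi(g)\asymp p^{-5n_1-3n_2}.
\]
The double coset has volume $\asymp p^{10n_1+6n_2}$. Hence $k_p^\circ\ll\Xi$ and $\int k_p^\circ\,\Xi<\infty$.

If $G_B(\Q_p)$ is not compact, it is a long root $\SL_2$, with coroot conjugate to $\lambda_2$. Its $n$-th double coset has volume $\asymp p^{2n}$, so $\int_{G_B}\Xi<\infty$. The double integral is the product of the other two, by the functional equation of $\Xi$.
\end{proof}

Thus, for tempered $\tau_v$, the integral
\[
Z_v(f\otimes\varphi,f'\otimes\varphi')=\int_{G(\Q_v)}k_{f,f'}(g)\langle\tau_v(g)\varphi,\varphi'\rangle\,dg
=\langle\tau_v(k_{f,f'})\varphi,\varphi'\rangle
\]
converges absolutely. It defines an $H(\Q_v)$-invariant Hermitian form on $\Theta(\tau_v)$.

\begin{lem}\label{factor}
The form $Z_v$ is positive semidefinite and factors through $\theta(\tau_v)$.
\end{lem}

\begin{proof}
This is clear for $v=\infty$. Let $v=p$. If $\tau_p$ is replaced by $C_c^\infty(G)\subset L^2(G)$, the form is the pull-back of the inner product of $\Pi_p$. The matrix coefficients of $\tau_p$ are limits of coefficients of multiples of $L^2(G)$, which are dominated by a fixed multiple of $\Xi$ (\cite{CHH88}). Positivity follows by dominated convergence. The quotient of $\Theta(\tau_p)$ by the radical is then unitary and of finite length, hence semisimple.
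\end{proof}

\subsection{Invariant functionals}

The next lemma takes the place of a multiplicity one theorem. Its proof uses alternating sums of idempotents, in the manner of Schneider--Stuhler \cite{SS97} and Meyer--Solleveld \cite{MS10}.

\begin{lem}\label{tree}
If $\tau_v$ is tempered, then the Hermitian form
\[
Q_v(u,u')=\int_{G_B(\Q_v)}\langle\tau_v(b)u,u'\rangle\,db
\]
is non-degenerate on the $G_B(\Q_v)$-coinvariants of $\tau_v$.
\end{lem}

\begin{proof}
This is clear if $G_B(\Q_v)$ is compact, so let $G_B(\Q_v)=\SL_2(\Q_p)$. Suppose that $Q_v(u,\cdot)=0$, and let $\ell$ be any $G_B$-invariant functional on $\tau_v$. We must show that $\ell(u)=0$.

The tree of the root subgroup $G_B$ embeds equivariantly in the building of $G$, and each of its geodesics lies on a line in an apartment. For a vertex $y$ of the tree, let $C_y\subset G(\Q_p)$ be the Moy--Prasad subgroup of depth $r$ at $y$, and let $\varepsilon_y$ be the averaging operator over $C_y$. Fix a vertex $o$. Choose $r$ so large that $C_o$ fixes $u$ and that the groups of adjacent vertices normalize each other. Then $\varepsilon_{\{y,z\}}=\varepsilon_y\varepsilon_z=\varepsilon_z\varepsilon_y$ is defined for each edge $\{y,z\}$.

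Let $y\neq o$, and let $z$ be its neighbor in the direction of $o$. Every affine root is monotone on the segment $[o,y]$, so the Iwahori factorization of $C_z$ gives $C_z\subset C_yC_o$. Hence $\varepsilon_{\{y,z\}}u=\varepsilon_yu$. Summing over any ball with center $o$, we obtain
\[
u=\sum_{\text{vertices }y}\varepsilon_yu-\sum_{\text{edges }e}\varepsilon_eu .
\]
For each vertex or edge $\kappa$, the functional $\ell\circ\varepsilon_\kappa$ is smooth, so it equals $\langle\cdot,u_\kappa\rangle$ for some $u_\kappa\in\tau_v$. The invariance of $\ell$ gives $u_{b\kappa}=\tau_v(b)u_\kappa$. We apply $\ell$ and let the radius tend to infinity. The sums converge absolutely by Lemma \ref{decay}, and
\[
\ell(u)=\sum_\kappa\frac{(-1)^{\dim\kappa}}{\vol(\operatorname{Stab}_{G_B}\kappa)}\,Q_v(u,u_\kappa)=0,
\]
where $\kappa$ runs over one edge and its two vertices.
\end{proof}

\begin{cor}\label{fubini}
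Let $\tau_S=\otimes_{v\in S}\tau_v$ be tempered, and let $\ell$ be a $G_B(\Q_S)$-invariant functional on it. Let $k=k_{f,f'}$ with $f,f'\in\Pi_S$, and suppose that $k^B(g)=\int_{G_B(\Q_S)}k(bg)\,db$ is compactly supported modulo $G_B(\Q_S)$. Then, for $\varphi\in\tau_S$,
\[
\ell(\tau_S(k)\varphi)=\int_{G_B(\Q_S)\bs G(\Q_S)}k^B(g)\,\ell(\tau_S(g)\varphi)\,dg .
\]
\end{cor}

\begin{proof}
Choose $k_0\in C_c^\infty(G(\Q_S))$ with $k_0^B=k^B$. The right-hand side equals $\ell(\tau_S(k_0)\varphi)$. Put $u=\tau_S(k-k_0)\varphi$ and $Q=\otimes_vQ_v$. By Lemma \ref{decay} we may exchange integrals to get
\[
Q(u,u')=\int_{G_B\bs G}(k^B-k_0^B)(g)\,Q(\tau_S(g)\varphi,u')\,dg=0
\]
for all $u'$. Hence $\ell(u)=0$ by Lemma \ref{tree}.
\end{proof}

\section{Eisenstein series and zeta integrals}\label{zeta}

\subsection{The exceptional Siegel--Weil formula}

Let $I(s)=\otimes_vI_v(s)$ be the space of smooth functions on $L(\A)$ with $\Phi(mn(y)l)=|\nu(m)|^s\Phi(l)$. We regard $I_S(s)$ as a subspace by means of the spherical sections $\Phi_{p,s}^\circ$ with $\Phi_{p,s}^\circ(1)=1$. For a holomorphic section $\Phi_s$, let
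\[
\mathrm{Eis}(l,\Phi_s)=\sum_{\delta\in P_L(\Q)\bs L(\Q)}\Phi_s(\delta l).
\]
We use smooth vectors at the real place, which is permitted by \cite{BL24} and the Casselman--Wallach theorem \cite{Cas89}. The parameter in \cite{GS20} is our $2s-5$.

\begin{thm}[Gan--Savin \cite{GS20}]\label{GS}
The Eisenstein series has at most a simple pole at $s=3$. The image of the equivariant residue map $\cE$ on $I(3)$ is $\Theta_B\oplus\Theta_B'$. Here $\Theta_B=\theta_B(\Pi)$, and $\Theta_B'$ is the analogous space for the split octonion algebra. Both summands are irreducible.
\end{thm}

In the split octonion algebra, $B^\perp$ is negative definite. By the description of the fibers in Lemma \ref{orbits}, the Fourier coefficient along $U_L$ at $X=e_1+e_2$ vanishes on $\Theta_B'$, while the one at $e_1-e_2$ does not. On the other hand, $\pr_B(\Omega_\infty)$ consists of semidefinite matrices. So the real components of $\Theta_B$ and $\Theta_B'$ are not isomorphic.

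\subsection{Pollack's integral}

Choose $m_0\in\SL_3(B)\subset M_L(\Q)$ with $m_0^*e_1=x_0$, and put $\gamma=w_1m_0$. The group $L$ acts projectively, on the right, on $\Q\oplus J_B\oplus J_B\oplus\Q$, and $P_L$ is the stabilizer of the line through $(0,0,0,1)$. The element $\gamma$ moves this line to the line through $(0,0,x_0,0)$. The stabilizer of the latter in $H$ is
\[
AU_0,\qquad U_0=\{n(y)\in U_H:(T,y)=0\}.
\]
Indeed, the imaginary part of $(0,0,x_0,0)$ is a frame of the standard Lagrangian in $\Q^6$. So the stabilizer lies in $AU_H$, and $n(y)$ sends $(0,0,x_0,0)$ to $(0,0,x_0,(T,y))$. The orbit has dimension $15$, so it is open.

For $\Phi\in I_v(s)$ and $t\in A$, we have $\Phi(\gamma th)=|t|^s\Phi(\gamma h)$. For real $s$, $y\in J_\Q(\Q_v)$, $m\in M_H(\Q_v)$ and $\kappa$ in a compact set, the same model gives
\begin{equation}\label{height}
|\Phi(\gamma n(y)m\kappa)|\ll|\nu(m)|^s\max(\|m^*x_0\|,|(T,y)|)^{-2s}.
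\end{equation}
For $\Phi=\Phi_{p,s}^\circ$ and $\kappa=1$ this is an equality for almost all $p$.

For an automorphic form $\xi$ on $H$, put $\xi_T(h)=\int_{[U_H]}\xi(n(y)h)\psi(-(T,y))\,dy$. For $\Phi\in I_v(s)$, put
\[
\Phi^\natural(h)=\int_{U_0\bs U_H}\overline{\Phi(\gamma n(y)h)}\,\psi((T,y))\,dy .
\]

\begin{thm}[Pollack {\cite[\S\S5--6]{Pol17}}]\label{Pollack}
Let $s$ be real and sufficiently large.
\begin{enumerate}
\item For a cusp form $\xi$ on $H$,
\[
\int_{[H]}\xi(h)\,\overline{\mathrm{Eis}(h,\Phi_s)}\,dh=\int_{U_0(\A)\bs H(\A)}\xi_T(h)\,\overline{\Phi_s(\gamma h)}\,dh .
\]
\item The following holds for almost all $p$. Let $W$ be a right $H(\Z_p)$-invariant Hecke eigenfunction on $H(\Q_p)$ with Satake parameter $c$, such that $W(n(y)h)=\psi((T,y))W(h)$. Then
\[
\int_{U_H\bs H(\Q_p)}W(h)\,\Phi_{p,s}^{\circ\,\natural}(h)\,dh
=\Delta_p^{-1}\,\frac{L(s-2,c,\Spin)}{\zeta_p(2s)\zeta_p(2s-2)\zeta_p(2s-4)}\,W(1).
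\]
\end{enumerate}
\end{thm}

In \cite{Pol17}, (2) is written for the functions coming from Siegel modular forms, with a section equal to $\zeta_p(2s)\Phi_{p,s}^\circ$ and with $H(\Z_p)$ of volume one. The calculation rests on an identity of Evdokimov and involves only the Hecke operators at $p$. It is applied to arbitrary cuspidal representations in \cite{GS20}.

\subsection{The integral $\cZ$}

For $\Psi\in I_v(5)$, the integrals $\int_{J_B}\Psi(wn(y))\,dy$ and $\int_{AU_0\bs H}\Psi(\gamma h)\,dh$ are both taken over subsets of full measure of the flag variety, because $AU_0$ has trivial Galois cohomology. They are defined by rational $H$-invariant forms with values in the same line bundle. Hence they differ by a factor $|c|_v$ with $c\in\Q^\times$. We scale the form on $U_0$ so that $c=1$.

\begin{prop}\label{pairing}
Let $f\in\Pi_v$. For $\Phi\in I_v(s)$, the integral $\cZ(f,\Phi)$ converges absolutely if $\Re s>2$, locally uniformly in $s$. For $s=3$,
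\[
\cZ(f,\Phi)=\int_{J_B(\Q_v)}F_f(wn(y))\,\overline{\Phi(wn(y))}\,dy .
\]
In particular, $\cZ$ is $L(\Q_v)$-invariant on $\Pi_v\times I_v(3)$. If $\cZ(f,\cdot)=0$ on $I_v(3)$, then $(\Pi(h)f)(x_0)=0$ for all $h\in H(\Q_v)$.
\end{prop}

\begin{proof}
For convergence we may take $s$ real. Write $h=n(y)m\kappa$, so that $dh=|\nu(m)|^{-2}dy\,dm\,d\kappa$. Let $a\in\GL_3(\Q_v)$ correspond to $m$. The imaginary parts of the entries of $x_0$ are linearly independent, so $\|m^*x_0\|\gg\|a\|$. We use \eqref{height}, integrate over $(T,y)$, and insert the estimate of Proposition \ref{models}. The integral is then bounded by a multiple of
\[
\int_{\mathrm{M}_3(\Q_v)}\|a\|^{-2-2s}(1+\|a\|)^{-r}\,|\det a|^{s-3}\,da ,
\]
which is finite for $s>2$ and large $r$.

Let $s=3$. The modulus character of $AU_0$ is $|t|^5$. By \eqref{small}, the integral over $A$ is
\[
\int|t|^6(\Pi(h)f)(tx_0)\cdot|t|^3\,\overline{\Phi(\gamma h)}\cdot|t|^{-5}\,\frac{dt}{|t|}=F_f(\gamma h)\,\overline{\Phi(\gamma h)} .
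\]
Since $F_f\overline\Phi\in I_v(5)$, the formula and the invariance follow. If $\cZ(f,\cdot)=0$, then $F_f$ vanishes on $L(\Q_v)$, and \eqref{jacquet} gives the last assertion.
\end{proof}

\begin{lem}\label{special}
Let $\eta$ be a locally constant function on $H(\Q_p)$, compactly supported modulo $U_H$, with $\eta(n(y)h)=\psi(-(T,y))\eta(h)$. Then there is a holomorphic section $\Phi_s\in I_p(s)$ with $\Phi_3^\natural=\eta$, such that the functions $\Phi_s^\natural$ are supported in a fixed compact set modulo $U_H$.
\end{lem}

\begin{proof}
Choose $y_0\in J_\Q$ with $(T,y_0)=1$. Let $\Sigma\subset H(\Q_p)$ be the image of an analytic section over a small compact open subset of $AU_H\bs H$. By linearity we may assume that $\eta$ is supported on $U_HA\Sigma$, and that $\eta(t\kappa)=|t|^4\eta_0(t)$ for $\kappa\in\Sigma$, with $\eta_0\in C_c^\infty(\Q_p^\times)$. Write $\eta_0(t)=\int\overline{\phi(u)}\psi(tu)\,du$ with $\phi\in C_c^\infty(\Q_p)$. Let $\Phi_s$ be the section supported on $P_L\gamma U_H\Sigma$ with $\Phi_s(\gamma n(uy_0)\kappa)=\phi(u)$. It is compactly supported in the open orbit, and $\Phi_s^\natural(t\kappa)=|t|^{\bar s+1}\eta_0(t)$.
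\end{proof}

From now on, a prime is called \emph{good} if it lies outside a sufficiently large finite set depending on $x_0$ and the choices above. At a good prime, $B$ is split, $x_0$ and $x_1$ are primitive, and all the chosen forms are generators over $\Z_p$. The integral points of the two fibers in Lemma \ref{orbits} form single orbits under $G(\Z_p)$ and $G_B(\Z_p)$. Finally, Theorem \ref{Pollack}(2) and the equality in \eqref{height} hold.

\section{The local Siegel--Weil formula}\label{proof SW}

In this section we prove Theorem \ref{SW}, assuming that every $p\notin S$ is good. We compare the Fourier coefficients at $X=e_1+e_2$.

\begin{lem}\label{density}
For good $p$ and large $\Re s$,
\[
\int_{J_B(\Q_p)}\Phi_{p,s}^\circ(wn(y))\,\psi(-(X,y))\,dy=\frac{\zeta_p(2s-5)}{\zeta_p(2s)\zeta_p(2s-2)\zeta_p(2s-4)} .
\]
\end{lem}

\begin{proof}
Both sides are power series in $p^{-s}$, so we may assume that $s$ is a large integer. Identify $J_B(\Z_p)$ with the alternating $6\times6$ matrices over $\Z_p$. Then $X$ is the sum of two hyperbolic planes and a zero plane. Let $\Lambda$ be a unimodular symplectic lattice of rank $2s$. We have
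\[
\Phi_{p,s}^\circ(wn(y))=\int_{\Lambda^6}\psi((\operatorname{Gram}(u),y))\,du .
\]
Indeed, both sides are invariant under $\SL_6(\Z_p)$, and both equal $\prod_i\max(1,|t_i|)^{-2s}$ at $y=\sum t_ie_i$. Hence the integral in the lemma is the density of representations of $X$ by $\Lambda$. The two hyperbolic planes contribute $(1-p^{-2s})(1-p^{2-2s})$. The last two vectors lie in a unimodular lattice of rank $2s-4$ and pair to zero. They contribute
\[
\int_{\Q_p}\max(1,|t|)^{4-2s}\,dt=\frac{1-p^{4-2s}}{1-p^{5-2s}} .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{SW}]
For $f'\in\Pi_S$, put $f'^{\,\flat}(x)=\int_{G_B(\Q_S)}f'(bx)\,db$. By Lemma \ref{decay},
\begin{equation}\label{Iflat}
\cI(f,f')=\int_{\Omega(\Q_S)}f(x)\,\overline{f'^{\,\flat}(x)}\,d\mu(x).
\end{equation}
Let $m\in M_L(\Q_S)$. By (M5) and Lemma \ref{orbits}(2), the $X$-th Fourier coefficient of $\theta_B(f')$ is
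\begin{equation}\label{thetaX}
\theta_B(f')_X(m)=\int_{G_B(\A)}(\Pi(m)f')(bx_1)\,db=\zeta^S(2)^{-1}|\nu(m)|^2f'^{\,\flat}(m^*x_1).
\end{equation}
In particular, $\theta_B(\Pi_S)\neq0$. As $\Theta_B$ is irreducible, $\theta_B(\Pi_S)$ is the whole space of its vectors that are spherical outside $S$. This proves the existence of $f'$. By \eqref{Iflat}, \eqref{thetaX} and Lemma \ref{orbits}(3), $\cI(f,f')$ depends on $f'$ only through $\theta_B(f')$.

The form $\cI$ is $L(\Q_S)$-invariant because $\Pi_S$ is unitary and $L$ commutes with $G_B$. So is $\cZ$, by Proposition \ref{pairing}. By a partition of unity on the flag variety, we may therefore assume that $\Phi$ is supported on $P_LwU_L$. Then $\phi(y)=\Phi(wn(y))$ lies in $C_c^\infty(J_B(\Q_S))$. Put $\widehat\phi(Y)=\int\phi(y)\psi(-(Y,y))\,dy$. By Proposition \ref{pairing} and \eqref{big},
\begin{equation}\label{Zhat}
\cZ(f,\Phi)=\int_{\Omega(\Q_S)}f(x)\,\overline{\widehat\phi(\pr_B(x))}\,d\mu(x).
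\end{equation}

Extend $\Phi$ to the section $\Phi_s$ with the same support and the same $\phi$. Only the big cell contributes to $\mathrm{Eis}(n(y)m,\Phi_s)$. Hence Lemma \ref{density} gives
\[
\mathrm{Eis}(\cdot,\Phi_s)_X(m)=|\nu(m)|^{5-s}\,\widehat\phi(m^*X)\,\frac{\zeta^S(2s-5)}{\zeta^S(2s)\zeta^S(2s-2)\zeta^S(2s-4)} .
\]
Taking the residue at $s=3$, we obtain
\[
\cE(\Phi)_X(m)=\zeta^S(2)^{-1}\alpha_S\,|\nu(m)|^2\,\widehat\phi(m^*X).
\]
This coefficient vanishes on $\Theta_B'$, so it equals \eqref{thetaX}. By Lemma \ref{orbits}(3), $f'^{\,\flat}=\alpha_S\,\widehat\phi\circ\pr_B$ almost everywhere. Now \eqref{Iflat} and \eqref{Zhat} give the theorem.
\end{proof}

Applying the theorem to a set $S\not\ni p$ and to $S\cup\{p\}$, we get the following.

\begin{cor}\label{SWp}
For good $p$ and $f\in\Pi_p$,
\[
\cI(f,f_p^\circ)=\frac{\zeta_p(4)\zeta_p(6)}{\zeta_p(1)}\,\cZ(f,\Phi_{p,3}^\circ).
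\]
\end{cor}

\section{The unramified integrals}\label{unramified}

\begin{prop}\label{zp}
Let $p$ be any prime, and let $\tau_p$ be an unramified tempered representation with spherical function $\omega$. Then
\[
z_p:=\int_{G(\Q_p)}k_p^\circ(g)\,\omega(g)\,dg=\frac{L(1,\tau_p)}{\zeta_p(2)^2\zeta_p(4)\zeta_p(6)^2} .
\]
\end{prop}

\begin{proof}
Fix some $x_0$, and suppose first that $p$ is good. Put
\[
\omega^B(g)=\int_{G_B}\omega(bg)\,db,\qquad W(h)=\int_{G_B\bs G}(\Pi(gh)f_p^\circ)(x_0)\,\omega^B(g)\,dg .
\]
The second integrand is compactly supported for each $h$. We have $W(1)=\zeta_p(6)^{-1}\omega^B(1)$. By (H3), Theorem \ref{Pollack}(2) applies to $W$, with spin $L$-factor $\zeta_p(s)L(s,\tau_p)$.

We claim that it remains valid at $s=3$. For $m\in M_H(\Q_p)$, the equality in \eqref{height} gives
\[
\Phi_{p,s}^{\circ\,\natural}(m)=(1-p^{-2s})\,|\nu(m)|^s\sum_{j\geq0,\ \|m^*x_0\|\leq p^{-j}}p^{(2s-1)j}.
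\]
Since $|\nu(m)|\leq\|m^*x_0\|^3$, we have $0\leq\Phi_{p,s}^{\circ\,\natural}(m)\leq2\,\Phi_{p,3}^{\circ\,\natural}(m)$ for $s\geq3$. Also $(\Pi(gm)f_p^\circ)(x_0)\geq0$. So, for $s\geq3$, the double integral over $g$ and $m$ is dominated by
\[
2\int_{G_B\bs G}\cZ(\Pi(g)f_p^\circ,\Phi_{p,3}^\circ)\,|\omega^B(g)|\,dg .
\]
By Corollary \ref{SWp} this is a multiple of $\int_Gk_p^\circ|\omega^B|$, which is finite by Lemma \ref{decay}. The claim follows. Exchanging the integrals at $s=3$, we find
\[
\frac{\zeta_p(1)L(1,\tau_p)}{\Delta_p^2\,\zeta_p(6)}\,\omega^B(1)
=\frac{\zeta_p(1)}{\zeta_p(4)\zeta_p(6)}\int_Gk_p^\circ(g)\,\omega^B(g)\,dg
=\frac{\zeta_p(1)}{\zeta_p(4)\zeta_p(6)}\,z_p\,\omega^B(1).
\]
This proves the formula if $\omega^B(1)\neq0$. That is the case when the Satake parameter is close to $1$, since $\Xi>0$.

It remains to pass to all parameters and all primes. Over $\Z_p$, the inclusion $G\subset E$ comes from the split octonion ring over $\Z$. By (M4),
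\[
k_p^\circ(1)=p^{-17}\,\#\Omega(\mathbb F_p)\sum_{n\geq0}p^{-12n}\sigma_3(p^n)^2 ,
\]
which is a rational function of $p$. Expand $z_p$ by the Cartan decomposition, and insert Macdonald's formula \cite{Mac71} for $\omega$ and for $k_p^\circ/k_p^\circ(1)$. On each face of the dominant cone we get a finite sum of geometric series and their derivatives, whose shape depends only on the root data. Thus $z_p$ is the value of a single rational function of $p^{1/2}$ and the Satake parameter. We have identified it for infinitely many $p$ on a Zariski dense set of parameters. Hence the formula holds in general.
\end{proof}

\section{The Rallis inner product formula}\label{proof main}

We now prove Theorem \ref{main}. By Proposition \ref{zp}, the right-hand side of \eqref{rallis} does not change when $S$ is enlarged, so we may enlarge $S$ freely.

\subsection{Reduction to a single constant}

Let $\mathcal V\subset\cA(G)$ be the $\tau$-isotypic subspace. We first show that its lift is cuspidal. By (H2), the lift is generated by holomorphic Siegel modular forms of weight $\rho$. By (H3), these are Hecke eigenforms with unitary Satake parameters at almost all $p$. Suppose that one of them is not annihilated by the Siegel $\Phi$-operator at some cusp. The lowest entry of $\rho$ is $k_2+4$, so the commutation of this operator with the Hecke operators produces a standard Satake eigenvalue of absolute value $p^{k_2+1}$. This is impossible.

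The lift of $\mathcal V$ is therefore semisimple. By (H1) and (H2), it is isotypic of type $\sigma=\otimes_v\theta(\tau_v)$. For a cusp form $\xi$, put
\[
\theta^*(f',\xi)(g)=\int_{[H]}\xi(h)\,\overline{\theta_{f'}(gh)}\,dh,
\qquad\text{so that}\qquad
\langle\theta^*(f',\xi),\varphi'\rangle=\langle\xi,\theta(f',\varphi')\rangle .
\]
If $\xi$ is of type $\sigma$, then $\theta^*(f',\xi)\in\mathcal V$, because $\sigma$ determines $\tau$.

Write $\mathcal V=\tau\otimes M$, where $M$ is a finite-dimensional Hilbert space. On $\sigma\otimes M$, the Petersson product of lifts is the inner product of $\sigma$ times a positive semidefinite form on $M$. The radical of this form corresponds to $\mathcal V\cap\cN$. Diagonalizing it, we decompose $\mathcal V\cap\cN^\perp$ into orthogonal irreducible summands whose lifts are non-zero and mutually orthogonal. Both sides of \eqref{rallis} vanish if $\varphi$ and $\varphi'$ lie in different summands. So we may assume that $\tau$ is one of the summands. Then $\theta^*(f',\theta(f,\varphi))\in\tau$ for $\varphi\in\tau$.

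The non-zero lift of $\tau$ has a non-zero Fourier coefficient at some positive definite $T$. By (M5), $T=\pr_\Q(x_0)$ for some $x_0\in\Omega(\Q)$, and we use this $x_0$ below. Enlarge $S$ so that every $p\notin S$ is good, and so that some $\xi=\theta(f,\varphi)$ with data spherical outside $S$ satisfies $\xi_T\not\equiv0$ on $H(\Q_S)$.

Identify $\tau_S$ with the vectors of $\tau$ that are spherical outside $S$. Both $\prod_{v\in S}Z_v$ and the Petersson product of lifts are invariant Hermitian forms on the irreducible representation $\otimes_{v\in S}\theta(\tau_v)$, by Lemma \ref{factor}. The latter form is non-zero. Hence there is a constant $z\geq0$ such that
\begin{equation}\label{zconst}
\tau_S(k_{f_1,f_2})\varphi_1=z\cdot\theta^*(f_2,\theta(f_1,\varphi_1))
\qquad(f_1,f_2\in\Pi_S,\ \varphi_1\in\tau_S).
\end{equation}
We must show that $z^{-1}$ is the constant in \eqref{rallis}. For this we apply the period $\cP(\varphi_1)=\int_{[G_B]}\varphi_1(b)\,db$ to both sides.

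\subsection{The period of the left-hand side}

By (M5) and Lemma \ref{orbits}(1), we have, for $h\in H(\Q_S)$,
\begin{equation}\label{xiT}
\xi_T(h)=\zeta^S(6)^{-1}\int_{G_B(\Q_S)\bs G(\Q_S)}(\Pi(gh)f)(x_0)\,\cP(\tau(g)\varphi)\,dg .
\end{equation}
The factor in front is $\prod_{p\notin S}\vol G(\Z_p)/\vol G_B(\Z_p)$. The orbit of $x_0$ is closed in $J$, and $G(\R)$ is compact. So the integrand has a fixed compact support as long as the finite part of $h$ stays in a compact set modulo $U_H$. In particular, if the finite part of $h$ is fixed, then $\xi_T(h)=(\Pi(h_\infty)f_\infty)(x_0)$ for some $f_\infty\in\Pi_\infty$.

Let $\Phi_s=\otimes_{v\in S}\Phi_{v,s}$, where the finite components are as in Lemma \ref{special} and the real one is any holomorphic section. Put $\Phi=\Phi_3$ and
\[
Y(s)=\int_{U_H(\Q_S)\bs H(\Q_S)}\xi_T(h)\,\Phi_s^\natural(h)\,dh .
\]
The integral over the finite places is a finite sum. By Proposition \ref{pairing}, $Y(s)$ converges for $s>2$ and extends holomorphically to $\Re s>2$. By Lemma \ref{special} and the last assertion of that proposition, we can choose $\Phi$ so that $Y(3)\neq0$.

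Let $f'$ be attached to $\Phi$ by Theorem \ref{SW}, and put $k=k_{f,f'}$. Then
\[
k^B(g)=\cI(\Pi(g)f,f')=\alpha_S\,\cZ(\Pi(g)f,\Phi)=\alpha_S\int_{U_H\bs H}(\Pi(gh)f)(x_0)\,\Phi^\natural(h)\,dh ,
\]
which is compactly supported modulo $G_B(\Q_S)$. Hence Corollary \ref{fubini} and \eqref{xiT} give
\begin{equation}\label{left}
\cP(\tau_S(k)\varphi)=\alpha_S\,\zeta^S(6)\,Y(3).
\end{equation}

\subsection{The period of the right-hand side}

Keep the finite components of $\Phi$ fixed, and let $\Phi_\infty$ vary. The residues $\cE(\Phi)$ then form an $L(\R)$-submodule of $\Theta_B\oplus\Theta_B'$. It is the sum of its intersections with the two summands, since their real components are irreducible and non-isomorphic. So we can change $\Phi_\infty$, without changing $f'$, in such a way that $\cE(\Phi)=\theta_B(f')$. By \eqref{left}, $Y(3)$ does not change. Now
\[
\cP(\theta^*(f',\xi))=\int_{[H]}\xi(h)\,\overline{\theta_B(f')(h)}\,dh=\int_{[H]}\xi(h)\,\overline{\cE(\Phi)(h)}\,dh .
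\]
By Theorem \ref{Pollack} and (H3), for large real $s$,
\[
\int_{[H]}\xi(h)\,\overline{\mathrm{Eis}(h,\Phi_s)}\,dh
=\frac{\zeta^S(s-2)\,L^S(s-2,\tau)}{\Delta^S\,\zeta^S(2s)\zeta^S(2s-2)\zeta^S(2s-4)}\,Y(s).
\]
The left-hand side continues meromorphically, with at most a simple pole at $s=3$. Since $Y(3)\neq0$, the function $L^S(s,\tau)$ is holomorphic at $s=1$. Taking residues, we obtain
\begin{equation}\label{right}
\cP(\theta^*(f',\xi))=\frac{\Res_{s=1}\zeta^S(s)\cdot L^S(1,\tau)}{(\Delta^S)^2}\,Y(3).
\end{equation}

Finally, we insert \eqref{left} and \eqref{right} into \eqref{zconst}. As \eqref{left} is non-zero, both $z$ and $L^S(1,\tau)$ are non-zero, and
\[
z^{-1}=\frac{\Res_{s=1}\zeta^S(s)\cdot L^S(1,\tau)}{(\Delta^S)^2\,\alpha_S\,\zeta^S(6)}
=\frac{2\,L^S(1,\tau)}{\zeta^S(2)^2\zeta^S(4)\zeta^S(6)^2} .
\]
This completes the proof of Theorem \ref{main}.\qed

\section{Siegel modular forms of level one}\label{level one}

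We deduce Theorem \ref{classical} by taking $S=\{\infty\}$. The group $G$ has class number one, and $\Gamma=G(\Z)$ has order $12096$ (\cite{Gro96}). Since the Tamagawa number of $G$ is $1$,
\[
\vol G(\R)=12096\,\zeta(2)\zeta(6).
\]
The unramified vectors of $\tau$ form a finite-dimensional space of functions on $\Gamma\bs G(\R)$. Let $\varphi$ be its reproducing kernel at $1$, so that $\langle\tau(g)\varphi,\varphi\rangle=\varphi(g)$. Explicitly, $\varphi(g)=\dim\tau_\infty\cdot\langle\tau_\infty(g)u,u\rangle$ for a $\Gamma$-fixed unit vector $u$. By Schur orthogonality,
\[
\varepsilon=\frac{1}{\vol G(\R)}\int_{G(\R)}\varphi(g)\,\Pi(g)\,dg
\]
is an orthogonal projection of $\Pi_\infty$ onto a copy of $\Theta(\tau_\infty)$. Moreover, $\theta(f,\varphi)$ is the restriction of $\theta_{\varepsilon f}$ to $H$. Since $\vol[H]=2$, Theorem \ref{main} gives
\begin{equation}\label{mean}
\frac{1}{\vol[H]}\int_{[H]}|\theta_f(h)|^2\,dh=\frac{12096\,L^{\{\infty\}}(1,\tau)}{\zeta(2)\zeta(4)\zeta(6)}\,\langle f,f\rangle
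\qquad(f\in\varepsilon\Pi_\infty).
\end{equation}

Give the space of $\rho$ a $\mathrm{U}(3)$-invariant norm. Let $f$ be the $\rho$-valued vector whose components span the lowest $\mathrm{U}(3)$-type of the holomorphic part of $\varepsilon\Pi_\infty$. For each $x$, the function $h\mapsto(\Pi(h)f)(x)$ corresponds to a holomorphic function on $\mathfrak H_3$, which must be a multiple of $e^{2\pi i(x,Z)}$. Hence
\[
f(x)=\beta(x)e^{-2\pi\tr x},\qquad\beta(a\,x\,{}^t\!a)=(\det a)^{-4}\rho(a)\beta(x)\quad(a\in\GL_3(\R)).
\]
In particular, $\beta$ is homogeneous of degree $d$. It vanishes on the negative half of $\Omega_\infty$, because $f$ is square-integrable. By (M4) and (M5), the cusp form $\theta_f|_H$ corresponds to the series $F$ in \eqref{Fbeta}. After summing over components, the left-hand side of \eqref{mean} becomes the mean value of $|\rho(Y^{1/2})F(Z)|^2$ on $\Sp_6(\Z)\bs\mathfrak H_3$. By Siegel's formula, this quotient has volume $4\pi^{-6}\zeta(2)\zeta(4)\zeta(6)$. So the integral in Theorem \ref{classical} equals
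\[
48384\,\pi^{-6}\,L^{\{\infty\}}(1,\tau)\int_{x\geq0}|\beta(x)|^2e^{-4\pi\tr x}\,d\mu(x).
\]

On the positive half of the cone, write $d\mu=C\,r^{11}\,dr\,d\omega$, where $r=\tr x$ and $d\omega$ is the invariant probability measure on the Cayley plane. In the chart \eqref{chart},
\[
\int_{x\geq0}e^{-2\pi\tr x}\,d\mu=\int_0^\infty\lambda^{3}e^{-2\pi\lambda}\,d\lambda=6\,(2\pi)^{-4},
\]
so $C=6\,(2\pi)^8/11!$. Therefore the integral in Theorem \ref{classical} is
\[
48384\,\pi^{-6}\cdot\frac{6\,(2\pi)^8\,(2d+11)!}{11!\,(4\pi)^{2d+12}}\,L^{\{\infty\}}(1,\tau)\,\|\beta\|^2
=\frac{(2d+11)!}{275\cdot2^{4d+15}\,\pi^{2d+10}}\,L^{\{\infty\}}(1,\tau)\,\|\beta\|^2 .
\]
This proves Theorem \ref{classical}.\qed

\end{document}
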